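\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\AV}{\mathcal{A}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries Jucys--Murphy elements, random intervals,\\ and Weingarten functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto determined the top coefficients in the double coset expansion of a monomial symmetric function in odd Jucys--Murphy elements. We give a subtraction-free formula for the generating function of all the coefficients, for every Jack parameter. It is an expectation over $n$ independent random intervals. From it we derive a version of Matsumoto's theorem that is uniform in $n$, with an error of optimal order. As an application we find the asymptotics of the orthogonal, unitary and symplectic Weingarten functions of degree $n$ for all classes and all dimensions $N\ge n$. A Brownian limit appears when $n\asymp N^{2/3}$, and an explicit exponential rate with a phase transition appears when $n\gg N^{2/3}$.

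\noindent\emph{2020 Mathematics Subject Classification:} 05E05, 20C08, 60B20, 60C05.
\end{abstract}

\section{Introduction}

The Jucys--Murphy elements $J_k=(1\ k)+\dots+(k-1\ k)$ commute with each other, so they can be substituted into a monomial symmetric function $m_\lambda$. Write $\mathfrak c_\mu(n)$ for the class sum in $S_n$ of reduced cycle-type $\mu$. In $S_{2n}$, write $P_n$ for the sum over the hyperoctahedral subgroup and $\psi_\mu(n)$ for the sum over its double coset of reduced coset-type $\mu$. There are expansions
\[
m_\lambda(J_1,J_2,\dots,J_n)=\sum_\mu L^\lambda_\mu(n)\mathfrak c_\mu(n),\qquad
m_\lambda(J_1,J_3,\dots,J_{2n-1})P_n=\sum_\mu M^\lambda_\mu(n)\psi_\mu(n).
\]
The main theorem of Matsumoto \cite[Theorem 5.3]{M} states that $M^\lambda_\mu(n)$ is a polynomial in $n$, is at least $L^\lambda_\mu(n)$, vanishes for $|\lambda|<|\mu|$, and for $|\lambda|=|\mu|$ equals the number $L^\lambda_\mu$ computed in \cite{MN}. He also introduced coefficients $\AV^{(\alpha)}_\mu(m_\lambda,n)$, depending on a Jack parameter $\alpha>0$, which give $L^\lambda_\mu(n)$ at $\alpha=1$ and $M^\lambda_\mu(n)$ at $\alpha=2$.

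Much has been learned since. Lassalle \cite{L} and F\'eray \cite{F} found recurrences, and F\'eray computed the subleading coefficient for complete symmetric functions. Do\l\k{e}ga and F\'eray \cite{DF} proved Matsumoto's conjectures on the degrees $|\mu|$ and $|\mu|+1$ for general $\alpha$. Chapuy and Do\l\k{e}ga \cite{CD} obtained differential equations and an interpretation by non-orientable coverings in all degrees; see also \cite{BCD,CoD}. For $\alpha=1$, closed formulas in each genus are given in \cite{BDKS}.

Our first purpose is to replace the evaluation of the top degree by an evaluation of all degrees at once. We prove, for every $\alpha>0$ and every $r$, that
\begin{equation}\label{eq:intro}
\sum_\lambda \AV^{(\alpha)}_\mu(m_\lambda,n)\,h_\lambda(u_1,\dots,u_r)
=\EE\Big[e^{\alpha Q}\prod_{i=1}^n\one\{s_{\sigma(i)}<t_i\}\Big].
\end{equation}
Here $\sigma\in S_n$ has reduced cycle-type $\mu$, the $[s_i,t_i]$ are independent random intervals, and $Q$ measures their overlaps. The parameter $\alpha$ occurs only in $e^{\alpha Q}$. The formula gives Matsumoto's vanishing and top coefficients, and also the next coefficient for every $m_\lambda$. Because it has no cancellation, it controls the sum of all remaining terms uniformly in $n$, $\mu$ and $r$.

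Our second purpose concerns matrix integrals. For the orthogonal and unitary groups, write the Weingarten function as
\begin{equation}\label{eq:WgR}
\Wg=(-1)^{|\mu|}N^{-n-|\mu|}\prod_i\Cat_{\mu_i}\cdot R .
\end{equation}
The top coefficients say that $R\to1$ when $n$ is fixed and $N\to\infty$. Collins and Matsumoto \cite{CM} let $n$ grow as a power of $N$. Nissim \cite{N} proved their conjecture that the correct range is $n=o(N^{2/3})$. For the unitary group he also bounded $\log R$ when $n\le10^{-4}N^{4/5}$, and he left the range $n=o(N)$ as a problem. We treat the whole range $N\ge n$. Put $T=n^3/N^2$ and let $\rho\vdash n$ be the unreduced type. We show that $|\log R|\le C(\sqrt T+T)$, we identify the limits of $R$ when $T$ is bounded, and we prove that
\[
\log R=\max_{0\le j\le\ell(\rho)}\Big\{-\int_0^{\rho_1+\dots+\rho_j}\log\Big(1-\frac{t^2}{N^2}\Big)dt-j\log T\Big\}+o(T)
\]
uniformly as $T\to\infty$.

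The case $r=1$ of \eqref{eq:intro} was suggested by two known facts. Weingarten functions govern inverse Wishart moments \cite{M2}, and the hard edge of the $\beta$-Laguerre ensemble is described by the random operator of Ram\'\i rez and Rider \cite{RR}; see \cite{MS} for recent work on its moments. Our proof, which covers all $r$, uses Cherednik operators instead, in the spirit of the Matsuo--Cherednik correspondence \cite{Mo}. The limit for bounded $T$ is a Brownian functional of the kind found at the soft edge by Gorin and Shkolnikov \cite{GS}; compare also \cite{X}.

Section 2 fixes notation. Section 3 states the results on the expansion, and Sections 4 and 5 prove them. Section 6 states the results on Weingarten functions, and Section 7 proves them. Section 8 gives examples and says what remains open.

\section{Preparations}

We follow the notation of \cite{Mac}. The parameter $\alpha>0$ is fixed. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $\alpha$ and may change from line to line.

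\subsection{Jack averages}

Throughout, $\rho$ is a partition of $n$ with $\ell$ parts, and $\mu=(\rho_1-1,\dots,\rho_\ell-1)$ is its reduction. Thus $|\mu|=n-\ell$. Let $J^{(\alpha)}_\nu=\sum_\rho\theta^\nu_\rho(\alpha)p_\rho$ be the Jack function and $j_\nu$ its squared norm. The content of a box $\square=(i,j)$ is $c_\alpha(\square)=\alpha(j-1)-(i-1)$. For a symmetric function $F$, let $F[\nu]$ be its value at the contents of $\nu$. The coefficients of \cite[Section 8]{M} are defined by either of the equivalent relations
\begin{equation}\label{eq:defA}
\AV^{(\alpha)}_\mu(F,n)=\alpha^{\ell}z_\rho\sum_{\nu\vdash n}\frac{\theta^\nu_\rho(\alpha)}{j_\nu}F[\nu],
\qquad
F[\nu]=\sum_{\rho\vdash n}\AV^{(\alpha)}_\mu(F,n)\,\theta^\nu_\rho(\alpha).
\end{equation}
From the same section we take the dualities, for homogeneous $F$,
\begin{equation}\label{eq:dual}
\theta^\nu_\rho(\alpha)=(-\alpha)^{|\mu|}\theta^{\nu'}_\rho(1/\alpha),\qquad
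\AV^{(\alpha)}_\mu(F,n)=(-\alpha)^{\deg F-|\mu|}\AV^{(1/\alpha)}_\mu(F,n).
\end{equation}
We also need the one-row value $\theta^{(n)}_\rho(\alpha)=\alpha^{n-\ell}n!/z_\rho$ \cite[VI.10]{Mac}.

For $u=(u_1,\dots,u_r)$ put $g(z)=\prod_{a=1}^r(1-u_az)^{-1}$, and define the rational function
\[
W_\rho(u)=\alpha^{\ell}z_\rho\sum_{\nu\vdash n}\frac{\theta^\nu_\rho(\alpha)}{j_\nu}\prod_{\square\in\nu}g(c_\alpha(\square)).
\]
By the Cauchy identity its Taylor series is $\sum_\lambda\AV^{(\alpha)}_\mu(m_\lambda,n)h_\lambda(u)$. Hence $W_\rho$ determines $\AV^{(\alpha)}_\mu(m_\lambda,n)$ as soon as $r\ge|\lambda|$.

\subsection{Cherednik operators}

On polynomials in $x_1,\dots,x_n$, let $\tau_{ij}$ exchange $x_i$ and $x_j$, and put
\[
D_i=\frac{\partial}{\partial x_i}+\alpha\sum_{j\ne i}\frac{1-\tau_{ij}}{x_i-x_j},\qquad
Y_i=x_iD_i+\alpha\sum_{j<i}\tau_{ij},\qquad
(\pi F)(x)=x_1F(x_2,\dots,x_n,x_1).
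\]
Up to an affine change and a reversal of indices, the $Y_i$ are the Cherednik operators for the parameter $1/\alpha$. The following facts are standard; see \cite{KS}.
\begin{itemize}
\item[(Y1)] The $Y_i$ commute. A polynomial in them that is symmetric in $Y_i,Y_{i+1}$ commutes with $\tau_{i,i+1}$.
\item[(Y2)] $Y_{i+1}\pi=\pi Y_i$ for $i<n$, and $Y_1\pi=\pi(Y_n+1)$.
\item[(Y3)] A symmetric polynomial in $Y_1,\dots,Y_n$ acts on $J^{(1/\alpha)}_\kappa(x_1,\dots,x_n)$ by its value at $(\kappa_i+\alpha(n-i))_{1\le i\le n}$.
\item[(Y4)] $\sum_iY_i=\mathcal E+\alpha\binom n2$, where $\mathcal E=\sum_ix_i\,\partial/\partial x_i$.
\end{itemize}

\subsection{Random intervals}

Let $u_1,\dots,u_r>0$. For $1\le i\le n$ take random points $0<s_i^0<s_i^1<\dots<s_i^r$. The variable $s^0_i$ is exponential with mean $1$, the difference $s_i^a-s_i^{a-1}$ is exponential with mean $u_a$, and all these variables are independent. We write $\mathbb P$ and $\EE$ for this law. Put $s_i=s_i^0$, $t_i=s_i^r$, $I_i=[s_i,t_i]$, $I_i^a=[s_i^{a-1},s_i^a]$, and
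\[
Q=\sum_{i<j}\Big(|I_i\cap I_j|+\sum_{a=1}^r|I_i^a\cap I_j^a|\Big).
\]
For $\sigma\in S_n$ let $E_\sigma$ be the event that $s_{\sigma(i)}<t_i$ for all $i$.

An \emph{arrangement} is a possible relative order of the points $s_i^a$. These points cut $[0,\max_it_i]$ into $(r+1)n$ \emph{gaps}. For a given gap, let $v$ be the number of the $s_i$ to its right, and for $1\le a\le r$ let $n_a$ be the number of the $I_i^a$ that contain it. Put
\[
n_+=n_1+\dots+n_r,\qquad q=\binom{n_+}2+\sum_{a=1}^r\binom{n_a}2\le n_+(n_+-1).
\]
These numbers, and the event $E_\sigma$, depend only on the arrangement.

\section{Double coset expansion in all degrees}

The following theorem is our main result. At $\alpha=2$ its left side is $\sum_\lambda M^\lambda_\mu(n)h_\lambda(u)$.

\begin{thm}\label{thm:main}
Let $\sigma\in S_n$ have cycle-type $\rho$. Suppose that $u_a>0$ and $\alpha(n-1)u_a<1$ for all $a$. Then
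\begin{equation}\label{eq:main}
W_\rho(u)=\EE\big[e^{\alpha Q}\one_{E_\sigma}\big]
=\frac1{(u_1\cdots u_r)^n}\sum\ \prod_{\text{\rm gaps}}\frac1{v+\sum_{a=1}^rn_a/u_a-\alpha q},
\end{equation}
where the sum is over the arrangements in $E_\sigma$. Every denominator is positive.
\end{thm}

To compare this with the top degree, define for $k\ge1$
\[
K_k(u)=\frac1k[z^{k-1}]g(z)^k,\qquad
K'_k(u)=\sum_{j=1}^{k-1}\sum_{p=1}^{k-j}\frac pj\,\big([z^{j+p}]g(z)^j\big)\big([z^{k-j-p}]g(z)^{k-j}\big).
\]
These are homogeneous of degrees $k-1$ and $k$. The multinomial theorem gives $K_k=\sum_{\lambda\vdash k-1}\mathrm{RC}(\lambda)h_\lambda$, with the refined Catalan numbers of \cite{MN}. So the formula for $L^\lambda_\mu$ in \cite[Theorem 5.1]{M} reads $\sum_{\lambda\vdash|\mu|}L^\lambda_\mu h_\lambda=\prod_iK_{\rho_i}$. We study the ratio of the whole series to this term:
\[
R_\rho(u)=W_\rho(u)\Big/\prod_{i=1}^\ell K_{\rho_i}(u).
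\]

\begin{thm}\label{thm:uniform}
Let $u_a>0$, define $N$ by $u_1+\dots+u_r=1/(\alpha N)$, and suppose $N\ge n$. Put
\[
\Delta=\log R_\rho(u)-(\alpha-1)\sum_{i=1}^\ell\frac{K'_{\rho_i}(u)}{K_{\rho_i}(u)} .
\]
The following hold with constants independent of $r$, $u$, $n$ and $\rho$.
\begin{enumerate}
\item $0\le K'_k(u)/K_k(u)\le Ck^{3/2}/N$.
\item $0\le\Delta\le Cn^3/N^2$.
\item If $n\le cN$, then $\Delta\le C(n^2+|\mu|^3)/N^2$.
\end{enumerate}
\end{thm}

The order $n^3/N^2$ is optimal, by \eqref{eq:cycle} below. If we fix $n$, replace $u$ by $\varepsilon u$ and let $\varepsilon\to0$, we obtain the following. Its first two assertions at $\alpha=2$ are parts 3 and 4 of \cite[Theorem 5.3]{M}; for general $\alpha$ see \cite{DF}.

\begin{cor}\label{cor:coef}
The coefficient $\AV^{(\alpha)}_\mu(m_\lambda,n)$ vanishes for $|\lambda|<|\mu|$ and equals $L^\lambda_\mu$ for $|\lambda|=|\mu|$. For $|\lambda|=|\mu|+1$ it is the coefficient of $h_\lambda$ in $(\alpha-1)\sum_iK'_{\rho_i}\prod_{j\ne i}K_{\rho_j}$.
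\end{cor}

The $M^\lambda_\mu(n)$ are nonnegative. So the choice $\alpha=2$, $r=1$, $N=n^{3/2}/\sqrt p$ bounds the later coefficients too.

\begin{cor}
For $1\le p\le n$ we have $\sum_{\lambda\vdash|\mu|+p}M^\lambda_\mu(n)\le(Cn^3/p)^{p/2}\prod_i\Cat_{\mu_i}$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A hypergeometric equation}

Summing over partitions of all sizes, put
\begin{equation}\label{eq:Z}
Z=\sum_\rho\frac{(-1)^{|\rho|-\ell(\rho)}}{z_\rho}W_\rho(u)\,p_\rho(x_1,\dots,x_n)
=\sum_\nu\frac{\alpha^{|\nu|}}{j_\nu}\prod_{\square\in\nu}g(c_\alpha(\square))\,J^{(1/\alpha)}_{\nu'}(x_1,\dots,x_n).
\end{equation}
The second equality is \eqref{eq:dual}. At $u=0$ we have $Z=e^{p_1}$, by \eqref{eq:defA} and $\theta^\nu_{(1^{|\nu|})}=1$. Put $U=u_1\cdots u_r$, $\gamma_0=0$, and $\gamma_a=1/u_a-1-\alpha(n-1)$ for $1\le a\le r$.

\begin{lem}\label{lem:hyp}
$\prod_{a=0}^r(Y_1+\gamma_a)\,Z=U^{-1}\pi Z$.
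\end{lem}

\begin{proof}
We work with power series in $u$. Let $P(y)=U\prod_{a\ge1}(y+\gamma_a)$, which equals $1$ at $u=0$. Taking a discrete antiderivative of $\log P$, we find an invertible $\Gamma\in\mathbb R[y][[u]]$ with $\Gamma(y)=P(y)\Gamma(y-1)$. Let $\mathcal N=\prod_i\Gamma(Y_i)/\Gamma(\alpha(n-i))$. By (Y3), it multiplies $J^{(1/\alpha)}_{\nu'}$ by
\[
\prod_{(i,j)\in\nu'}P(j+\alpha(n-i))=\prod_{\square\in\nu}g(c_\alpha(\square))^{-1}.
\]
Hence $\mathcal NZ=e^{p_1}$. By (Y2) we have $\mathcal N\pi=P(Y_1)\pi\mathcal N$. Also $\pi e^{p_1}=x_1e^{p_1}=Y_1e^{p_1}$. Therefore $\mathcal N\pi Z=P(Y_1)Y_1e^{p_1}=\mathcal NP(Y_1)Y_1Z$, and we cancel $\mathcal N$.
\end{proof}

\subsection{A positive recursion}

For a weakly decreasing $\bk\in\{0,\dots,r\}^n$ put
\[
\Psi_\bk=\prod_{i=1}^n\ \prod_{0\le a<k_i}(Y_i+\gamma_a)\,Z .
\]
By (Y1) this is fixed by the stabilizer of $\bk$. So the rule $\Psi_{w\bk}=w\Psi_\bk$, $w\in S_n$, defines $\Psi_\bk$ for all $\bk\in\{0,\dots,r\}^n$. With $\mathbf e_i$ the $i$-th unit vector, put
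\[
\Psi^{[i]}_\bk=\Psi_{\bk+\mathbf e_i}\quad\text{if }k_i<r,\qquad
\Psi^{[i]}_\bk=U^{-1}x_i\Psi_{\bk-r\mathbf e_i}\quad\text{if }k_i=r .
\]
Let $n_a$ be the number of entries of $\bk$ equal to $a$, and define $n_+$ and $q$ as before.

\begin{lem}\label{lem:rec}
$\big(\mathcal E-n_++\sum_{a=1}^rn_a/u_a-\alpha q\big)\Psi_\bk=\sum_{i=1}^n\Psi_\bk^{[i]}$.
\end{lem}

\begin{proof}
We may assume that $\bk$ is weakly decreasing. Fix $i$, put $a=k_i$, and let $p$ be the first index with $k_p=a$. We claim that $(Y_p+\gamma_a)\Psi_\bk=\Psi^{[p]}_\bk$. For $a<r$ this is the definition. For $a=r$ we have $p=1$, and Lemma \ref{lem:hyp} and (Y2) turn the left side into
\[
U^{-1}\pi\Psi_{(k_2,\dots,k_n,0)}=U^{-1}x_1\Psi_{(0,k_2,\dots,k_n)} .
\]
This proves the claim. Now apply $\tau_{pi}$, with $\tau_{pp}=1$. Since $\tau_{ij}\Psi_\bk=\Psi_\bk$ for $p\le j<i$, we get
\[
\Psi^{[i]}_\bk=\Big(x_iD_i+\alpha\sum_{j<p}\tau_{ij}+\gamma_a\Big)\Psi_\bk=\big(Y_i-\alpha(i-p)+\gamma_a\big)\Psi_\bk .
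\]
By (Y4), the sum over $i$ of the operators on the right is
\[
\mathcal E+\alpha\binom n2-\alpha\sum_{a=0}^r\binom{n_a}2+\sum_{a=1}^rn_a\gamma_a .
\]
The lemma follows from $\binom n2-\binom{n_0}2=(n-1)n_+-\binom{n_+}2$.
\end{proof}

\subsection{Solving the recursion}

Let the state $(d,\bk)$ stand for the component of $\Psi_\bk$ of degree $d$ in $x$. Over $\mathbb R(u)$, the scalar on the left of Lemma \ref{lem:rec} vanishes only at the state $(0,\mathbf 0)$, whose value is $1$. A step of the recursion advances one coordinate of $\bk$ along the cycle $0\to1\to\dots\to r\to0$, and it lowers $d$ by one when a turn is completed. Each step lowers $(r+1)d-\sum_ik_i$ by one, and states with $d<0$ vanish. So the recursion terminates. It expresses $Z_n$, the component of $Z$ of degree $n$, as a sum over paths from $(n,\mathbf 0)$ to $(0,\mathbf 0)$.

Such a path consists of $n$ complete turns. Regard a turn of the $i$-th coordinate as an interval of colour $i$, and label the turns in all $n!$ ways. This gives, exactly once, each arrangement together with each colouring in which intersecting intervals have different colours. The states before the last one correspond to the gaps. In a state, $d$ counts the unfinished intervals, so $d-n_+=v$. Let $X$ be the generating polynomial of the colourings of an arrangement. Then
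\begin{equation}\label{eq:paths}
n!\,Z_n=U^{-n}\sum_{\text{arrangements}}X\prod_{\text{gaps}}\frac1{v+\sum_{a\ge1}n_a/u_a-\alpha q}.
\end{equation}

The polynomial $X$ is the chromatic symmetric function of an interval graph. We use the known expansion (compare \cite{Ch})
\begin{equation}\label{eq:chrom}
X=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,\one_{E_\sigma}\,p_{\mathrm{type}(\sigma)} .
\end{equation}
To verify it, expand the power sums. A colouring then receives the product, over its colour classes, of $\det(\one\{s_j<t_i\})$. Order a class by left endpoints. The $i$-th row of its matrix is a string of at least $i$ ones followed by zeros. The rows are distinct only if the $i$-th row has exactly $i$ ones for each $i$. So the determinant is $1$ if the intervals of the class are disjoint, and $0$ otherwise.

Insert \eqref{eq:chrom} into \eqref{eq:paths} and compare the coefficients of $p_\rho$ with \eqref{eq:Z}. The $n!/z_\rho$ permutations of type $\rho$ contribute equally, so $W_\rho$ equals the last expression in \eqref{eq:main}. Its denominators are positive, because $q\le(n-1)n_+$, and $v>0$ when $n_+=0$.

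Finally, on a fixed arrangement with gap lengths $y$, the density of $\mathbb P$ is $U^{-n}\exp(-\sum_{\text{gaps}}(v+\sum_an_a/u_a)y)$, and $Q=\sum_{\text{gaps}}qy$. Integration over the gap lengths gives the middle expression in \eqref{eq:main}. \qed

\section{Proof of Theorem \ref{thm:uniform}}

\subsection{Independent cycles}

For the $i$-th cycle of $\sigma$, define its \emph{base point} $b_i=\min s_j$ and its \emph{area} $A_i=\sum(s_j-b_i)$, where $j$ runs over the cycle. Its \emph{shape} is its configuration of points up to translation. Put $A=\sum_iA_i$, and let $\bP$ be the probability measure proportional to $e^A\one_{E_\sigma}\mathbb P$. The cycles are independent under $\bP$.

Consider the cycle $(1\,2\cdots k)$. Put $\xi_j=t_j-s_j$ and $\zeta_j=t_j-s_{j+1}$, with indices modulo $k$, and put $\Xi=\sum\xi_j=\sum\zeta_j$. The event $E_\sigma$ says that all $\zeta_j$ are positive. Take as coordinates the base point $b$, the lengths $|I_j^a|$, and $\zeta_1,\dots,\zeta_{k-1}$. The Jacobian is $1$, and $e^Ae^{-\sum s_j}=e^{-kb}$. Hence, under $\bP$, the base point is exponential with mean $1/k$ and is independent of the shape. The total mass before normalization is $\frac1k\EE[\Xi^{k-1}/(k-1)!]=K_k(u)$, since $\EE e^{z\Xi}=g(z)^k$. Theorem \ref{thm:main} becomes
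\begin{equation}\label{eq:R}
R_\rho(u)=\bE\,e^{\alpha Q-A}.
\end{equation}

Let $f_i(x)$ be the number of intervals of the $i$-th cycle that contain $x$, and let $f=\sum_if_i$. Let $V_i$ be the diameter of the support of $f_i$. Let $Q_i$ be the part of $Q$ coming from pairs inside the $i$-th cycle. We use the scalar product $\langle\varphi,\varphi'\rangle=\alpha\int\varphi\varphi'$. Two intervals $I,I'$ contribute between $|I\cap I'|$ and $2|I\cap I'|$ to $Q$. Therefore
\begin{equation}\label{eq:Qf}
\alpha Q\le\|f\|^2,\qquad \|f_i\|^2\le\alpha(\Xi_i+2Q_i),\qquad
0\le\alpha\Big(Q-\sum_iQ_i\Big)\le2\sum_{i<j}\langle f_i,f_j\rangle .
\end{equation}

\subsection{One cycle}

In this subsection $\rho=(k)$ and we drop the index $i$. Put $S_j=\sum_{p\le j}(\xi_p-\zeta_p)$.

\begin{lem}\label{lem:QA}
Under $\bP$, the variables $Q$ and $A$ have the same law. Their mean is $K'_k/K_k$.
\end{lem}

\begin{proof}
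Both are at most $k\Xi$, so they have an exponential moment. Replacing $u$ by $\varepsilon u$ dilates the shape by $\varepsilon$. So $R_{(k)}(\varepsilon u)=\sum_p\varepsilon^p\,\bE(\alpha Q-A)^p/p!$ for small $\varepsilon$. The law $\bP$ does not depend on $\alpha$, and \eqref{eq:dual} gives $\bE(\alpha Q-A)^p=\bE(\alpha A-Q)^p$ for all $\alpha>0$. Letting $\alpha\to0$ proves the first claim.

The increments of $S$ are exchangeable with sum zero, so $\bE S_j=0$. Kac's identity \cite{Kac} gives $\bE\max_j(-S_j)=\sum_{j=1}^k\bE S_j^-/j$. Hence $\bE A=k\sum_{j=1}^{k-1}\bE S_j^+/j$. With $\Xi'=\xi_1+\dots+\xi_j$ and $\Xi''=\Xi-\Xi'$, we have
\[
kK_k\,\bE S_j^+=\EE\int_0^{\Xi'}y\,\frac{(\Xi'-y)^{j-1}}{(j-1)!}\,\frac{(\Xi''+y)^{k-j-1}}{(k-j-1)!}\,dy
=\sum_{p=1}^{k-j}p\,\frac{\EE(\Xi')^{j+p}}{(j+p)!}\,\frac{\EE(\Xi'')^{k-j-p}}{(k-j-p)!}.
\]
Dividing by $j$ and summing over $j$ gives $K_k\,\bE A=K'_k$.
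\end{proof}

\begin{lem}\label{lem:one}
We have $\bE\,\Xi\le Ck/N$. If $X$ is one of $V$, $A/k$, $\|f\|^2/k$, then
\[
\bE\,e^{yNX}\le Ce^{Cky^2}\qquad(0\le y\le c).
\]
\end{lem}

\begin{proof}
We have $A\le kV$ and $\Xi\le kV$. By \eqref{eq:Qf}, Lemma \ref{lem:QA} and the Cauchy--Schwarz inequality, it suffices to treat $X=V$. The case $k=1$ is immediate, so let $k\ge2$.

Choose $z\in(0,1/\max_au_a)$ with $\sum_azu_a/(1-zu_a)=1$. Then $zu_a\le1/2$ for all $a$, whence $\alpha N/2\le z\le\alpha N$. Consider the \emph{free law} in which all $\xi_j,\zeta_j$ are independent, $\xi_j$ has its $\mathbb P$-law tilted by $e^{z\xi_j}$, and $\zeta_j$ is exponential with mean $1/z$. Then $\xi_j$ is a sum of independent exponentials with total mean $1/z$. The law of $(\xi_j,\zeta_j)_j$ under $\bP$ is the free law conditioned on $S_k=0$.

Under the free law, $S_j$ has a centred log-concave density. Such a density, with standard deviation $s$, is at most $1/s$ everywhere and at least $1/(8s)$ at the origin \cite[Lemma 5.5]{LV}. It follows that the $\bP$-law of any $\lceil k/2\rceil$ of the pairs $(\xi_j,\zeta_j)$ has density at most $8\sqrt{k/\lfloor k/2\rfloor}\le8\sqrt3$ with respect to the free law. In particular $\bE\,\Xi\le Ck/N$.

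Now $V$ is the range of the walk with steps $\xi_1,-\zeta_1,\xi_2,-\zeta_2,\dots$. It is at most the sum of the ranges over the first and the last $\lceil k/2\rceil$ pairs. Under the free law this walk stays within $1/z$ of the walk with centred steps, and a centred step $\chi$ satisfies $\mathrm E\,e^{yz\chi}\le e^{y^2}$ for $|y|\le1/2$. Doob's $L^2$ inequality and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

Taking $X=A/k$ and $y=c/\sqrt k$ proves part 1 of Theorem \ref{thm:uniform}.

\subsection{Many cycles}

Put $\beta_i=\rho_i^{3/2}/N$ and $B=\sum_i\beta_i$. The next lemma applies equally to any subfamily of the cycles. Its use of $\cosh$ follows Pinelis and Sakhanenko \cite{PS}.

\begin{lem}\label{lem:small}
We have $\|\bE f_i\|\le C\beta_i$. If $B\le1$, then $\bE\exp\big(c(\|f\|^2+A)/B\big)\le C$.
\end{lem}

\begin{proof}
The function $\bE f_i$ is the convolution of the density of $b_i$ with a nonnegative function of mass $\bE\,\Xi_i$. Young's inequality gives the first claim. So $\|\bE f\|^2\le CB^2\le CB$ when $B\le1$.

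Lemma \ref{lem:one} with $y=c/\sqrt{\rho_i}$ gives $\bE e^{cA_i/\beta_i}\le C$ and $\bE e^{c\|f_i\|^2/\beta_i}\le C$. By convexity, $\bE e^{cA/B}\le C$. Let $f_i'$ be independent copies of the $f_i$. Expanding in moments, we get $\bE\cosh(t\|f_i-f'_i\|)\le e^{Ct^2\beta_i}$ for all real $t$. Since $\cosh\sqrt x$ is convex, any two vectors in a Hilbert space satisfy
\[
\tfrac12\big(\cosh\|\varphi+\varphi'\|+\cosh\|\varphi-\varphi'\|\big)\le\cosh\|\varphi\|\cosh\|\varphi'\| .
\]
The $f_i-f_i'$ are independent and symmetric. So Jensen's inequality and induction give
\[
\bE\cosh(t\|f-\bE f\|)\le\bE\cosh\Big(t\Big\|\sum_i(f_i-f_i')\Big\|\Big)\le e^{Ct^2B}.
\]
Averaging over a centred Gaussian $t$ of variance $c/B$ yields $\bE\exp(c\|f-\bE f\|^2/B)\le C$. The Cauchy--Schwarz inequality combines these bounds.
\end{proof}

Let $m$ be the sum of the parts $\rho_i\ge2$, so that $m\le2|\mu|$.

\begin{lem}\label{lem:crude}
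If $n\le cN$, then $\bE\,e^{2\|f\|^2}\le Ce^{Cm^3/N^2}$.
\end{lem}

\begin{proof}
Let $\eta$ be a small constant. Call a cycle long if $\rho_i\ge2$ and $\rho_i>(\eta N/m)^2$. There are at most $m^3/(\eta N)^2$ long cycles. Let $f_0$ be the sum of the $f_i$ over the other cycles. These satisfy $\sum\beta_i\le n/N+\eta$, so $\bE e^{4\|f_0\|^2}\le C$ by Lemma \ref{lem:small}. By the Cauchy--Schwarz inequality,
\[
2\|f\|^2\le4\|f_0\|^2+4\sum_{i\text{ long}}\frac m{\rho_i}\|f_i\|^2 .
\]
Use independence, and Lemma \ref{lem:one} with $y=4m/N$.
\end{proof}

\subsection{Proof of parts 2 and 3}

Put $X=\alpha Q-A$. By \eqref{eq:Qf} and Lemmas \ref{lem:QA} and \ref{lem:small},
\[
0\le\bE X-(\alpha-1)\sum_iK'_{\rho_i}/K_{\rho_i}\le2\sum_{i<j}\langle\bE f_i,\bE f_j\rangle\le CB^2 .
\]
Jensen's inequality in \eqref{eq:R} now gives $\Delta\ge0$.

Note that $B\le(n+m^{3/2})/N$ and $|X|\le\|f\|^2+A$. If $B$ is at most a small constant $c_0$, Lemma \ref{lem:small} gives
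\[
\log\bE e^X\le\bE X+\bE[X^2e^{|X|}]\le\bE X+CB^2,
\]
so $\Delta\le CB^2$. If $B>c_0$ and $n/N$ is small enough, then $m^{3/2}/N\ge c_0/2$. In this case Lemma \ref{lem:crude} and part 1 give $\Delta\le Cm^3/N^2$. This proves part 3, and also part 2 for $n\le cN$.

For $cN<n\le N$ it suffices, by part 1, to show $R_\rho\le C^n$. Take $\nu=(n)$ in \eqref{eq:defA}:
\[
\sum_{\rho\vdash n}\frac{\alpha^{n-\ell(\rho)}n!}{z_\rho}W_\rho(u)=\prod_{j=0}^{n-1}g(\alpha j)\le\prod_{j=0}^{n-1}\Big(1-\frac jN\Big)^{-1}\le e^n .
\]
All terms are positive by Theorem \ref{thm:main}. Since $z_\rho\le2^nn^\ell$, we get $W_\rho\le(2e^2)^n(\alpha n)^{\ell-n}$. Jensen's inequality gives $K_k=\EE\,\Xi^{k-1}/k!\ge(\alpha N)^{1-k}$. Hence $R_\rho\le(2e^2N/n)^n\le C^n$. \qed

\section{Weingarten functions of large degree}

From now on $r=1$ and $u=1/(\alpha N)$, and we write $R_\rho(N)$ for the ratio. Here $K_k=\Cat_{k-1}u^{k-1}$. By \cite[Theorem 7.2]{M}, the function $\Wg^{O(N)}$ at coset-type $\rho$ is $N^{-n}W_\rho(-1/N)$ with $\alpha=2$. Applying \eqref{eq:dual}, we see that \eqref{eq:WgR} holds for $O(N)$ with $R=R_\rho(N)$ at $\alpha=1/2$. It holds for $U(N)$ with $\alpha=1$ \cite{MN}. For $Sp(2N)$ it holds up to sign with $\alpha=2$, once $N^{-n-|\mu|}$ is replaced by $(2N)^{-n-|\mu|}$ \cite{M3}. In particular, the known value of the unitary Weingarten function at a long cycle \cite{C} reads
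\begin{equation}\label{eq:cycle}
R_{(k)}(N)=\prod_{j=0}^{k-1}(1-j^2/N^2)^{-1}\qquad(\alpha=1).
\end{equation}

Put $T=n^3/N^2$ and $\omega_k=4^{k-1}/\Cat_{k-1}$. Then $k^{3/2}\le\omega_k\le2k^{3/2}$. Put also
\[
\Phi(m)=-\int_0^m\log\Big(1-\frac{t^2}{N^2}\Big)dt,\qquad
\Lambda=\max_{0\le j\le\ell}\big\{\Phi(\rho_1+\dots+\rho_j)-j\log T\big\}.
\]
For $x>0$, let $\mathsf e$ be a Brownian excursion of duration $2x$, and let $b$ be an independent exponential variable with mean $\alpha/x$. Define a random function $\mathsf f_x$ and a random number $\mathsf a_x$ by
\[
\mathsf f_x\Big(b+\int_0^t\frac{ds}{\mathsf e(s)}\Big)=\mathsf e(t)\quad(0\le t\le2x),\qquad
\mathsf a_x=\int_0^{2x}\frac{2x-t}{2\,\mathsf e(t)}\,dt,
\]
with $\mathsf f_x=0$ elsewhere. For $x=0$ both are zero.

\begin{thm}\label{thm:Wg}
Let $\alpha>0$, $N\ge n$ and $\rho\vdash n$.
\begin{enumerate}
\item We have $R_\rho(N)>0$ and
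\[
0\le\log R_\rho(N)-\frac{\alpha-1}{\alpha N}\sum_{i=1}^\ell(\omega_{\rho_i}-2\rho_i+1)\le CT .
\]
\item Suppose that $N\to\infty$, that $T$ stays bounded, and that $\rho_i/N^{2/3}\to x_i$ for each $i$. Then, with independent pairs $(\mathsf f_{x_i},\mathsf a_{x_i})$,
\[
R_\rho(N)\longrightarrow\mathrm E\exp\Big(\int\Big(\sum_i\mathsf f_{x_i}\Big)^2-\frac1\alpha\sum_i\mathsf a_{x_i}\Big).
\]
\item As $T\to\infty$, we have $\log R_\rho(N)=\Lambda+o(T)$, uniformly in $N\ge n$ and $\rho\vdash n$.
\end{enumerate}
\end{thm}

Part 1 contains the main results of \cite{N}, apart from their numerical constants. Moreover, part 3 of Theorem \ref{thm:uniform} gives $0\le\log R\le C(n/N)^2(1+|\mu|)$ for the unitary group when $n\le cN$. This settles the problem on the range $n=o(N)$ left in \cite{N}.

\section{Proof of Theorem \ref{thm:Wg}}

\subsection{Dyck paths and proof of part 1}

Let $\rho=(k)$. Let $d_1,\dots,d_{2k-1}$ be the values of $f$ on the successive gaps in its support. With $d_0=d_{2k}=0$, they form a path with steps $\pm1$ that is positive between its ends. There are $\Cat_{k-1}$ such paths. The number of left endpoints to the right of the $j$-th gap is $v_j=k-(j+d_j)/2$.

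\begin{lem}\label{lem:dyck}
Under $\bP$ the path $(d_j)$ is uniform. The $j$-th gap has length $u\epsilon_j/d_j$, where the $\epsilon_j$ are standard exponential variables, independent of each other and of the path.
\end{lem}

\begin{proof}
We count the labelled configurations with a given path. The number of ways to pair the endpoints into intervals is the product of the heights before the down steps.

Given the intervals, build a cyclic permutation satisfying $E_\sigma$ by inserting them in increasing order of left endpoints. A new interval may be inserted after $I$ exactly when $I$ contains its left endpoint. Conversely, deleting the last interval preserves $E_\sigma$. So the number of such permutations is the product of the heights before the up steps other than the first.

There are thus $k\prod_jd_j$ labelled configurations. On each of them the gap lengths $y_j$ have density proportional to $\exp(-\sum_jd_jy_j/u)$, whose integral is $\prod_j(u/d_j)$. The two products cancel.
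\end{proof}

It follows that
\begin{equation}\label{eq:dyck}
\|f\|^2=\frac1N\sum_jd_j\epsilon_j,\qquad
\alpha Q=\frac1N\sum_j(d_j-1)\epsilon_j,\qquad
\alpha A=\frac1N\sum_j\frac{v_j}{d_j}\epsilon_j .
\end{equation}
It is classical that $\sum_jd_j$, summed over all paths, equals $4^{k-1}$. Hence $\bE Q=u(\omega_k-2k+1)$. Part 1 now follows from Lemma \ref{lem:QA} and Theorems \ref{thm:main} and \ref{thm:uniform}. The equality $\bE A=\bE Q$ and the symmetry $j\mapsto2k-j$ also give
\begin{equation}\label{eq:inv}
k\,\bE\sum_j\frac1{d_j}=2\omega_k-2k+1\le4k^{3/2}.
\end{equation}

\subsection{Proof of part 2}

First consider one cycle of length $k\sim xN^{2/3}$ with $x>0$. For $0<t\le1$ put $\mathsf e_k(t)=d_j/\sqrt{2k}$ and $\epsilon^{(k)}(t)=\epsilon_j$, where $j=\lceil(2k-1)t\rceil$. The rescaled uniform path converges in law to the Brownian excursion $\mathsf e$ of duration $1$ \cite{Kai}. We may therefore assume that $\mathsf e_k\to\mathsf e$ uniformly, almost surely, with the $\epsilon_j$ independent of all the paths. By \eqref{eq:inv},
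\[
\mathrm E\int_0^1\frac{dt}{\mathsf e_k(t)}\longrightarrow\sqrt{2\pi}=\int_0^1\sqrt{\frac2{\pi t(1-t)}}\,dt=\mathrm E\int_0^1\frac{dt}{\mathsf e(t)} .
\]
Scheff\'e's lemma gives $\mathrm E\int\epsilon^{(k)}|1/\mathsf e_k-1/\mathsf e|\to0$. With the law of large numbers, we get $\int_0^t\epsilon^{(k)}/\mathsf e_k\to\int_0^t1/\mathsf e$ in probability. The convergence is uniform in $t$ by monotonicity, and the limit is continuous and strictly increasing.

Put $\hat f(y)=N^{-1/3}f(y/(\alpha N^{2/3}))$, so that $\int\hat f^2=\|f\|^2$. By Lemma \ref{lem:dyck}, $\hat f$ is a rescaled translate of $\mathsf e_k$ composed with the inverse of the above time change. Its base point is exponential with mean $\alpha N^{2/3}/k$. Bounded convergence, \eqref{eq:dyck} and Brownian scaling show that $(\hat f,\alpha A)\to(\mathsf f_x,\mathsf a_x)$ in law in $L^2\times\mathbb R$. For $x=0$ the same holds by Lemma \ref{lem:small}.

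Now take general $\rho$. The cycles with $i>J$ satisfy $\sum_{i>J}\beta_i\le\sqrt{T/J}$. For large $J$, Lemma \ref{lem:small} gives
\[
\bE\Big[\Big\|\sum_{i>J}f_i\Big\|^2+\sum_{i>J}A_i\Big]\le C\sqrt{T/J}.
\]
By Fatou's lemma the tails of the limiting sums obey the corresponding bound. Also $\alpha Q=\|f\|^2-\alpha\sum_i\Xi_i$, and $\bE\sum_i\Xi_i\le Cn/N\to0$. Hence $\alpha Q-A$ converges in law to the exponent in part 2. By Lemma \ref{lem:crude}, $e^{\alpha Q-A}$ is bounded in $L^2$, so the expectations converge. \qed

\subsection{A sharp estimate for one cycle}

Write $\Phi(m)=m\phi(m/N)$, where $\phi(y)=\sum_{p\ge1}y^{2p}/(p(2p+1))$. On $[0,1]$ we have $\phi(y)\le y^2$. Hence, for $T>1$, we have $0\le\Lambda\le\Phi(n)\le T$, and an index $j$ attaining $\Lambda$ is at most $T/\log T$.

\begin{lem}\label{lem:sharp}
Let $\rho=(k)$ with $k\le N$. Then $\log R_{(k)}(N)\ge\Phi(k-1)-4k^{3/2}/(\alpha N)$, and
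\[
\log\bE\exp\big(yN\|f\|^2/k\big)\le k\phi(y)+\frac{7y\sqrt k}{1-y}\qquad(0<y<1).
\]
\end{lem}

\begin{proof}
For $\vartheta\ge0$ and real $M>k-1$ put
\[
F(\vartheta,M)=\bE\prod_{j=1}^{2k-1}\Big(1-\frac{d_j-1}M+\frac{\vartheta v_j}{Md_j}\Big)^{-1}.
\]
By \eqref{eq:R} and \eqref{eq:dyck}, $R_{(k)}(N)=F(1/\alpha,N)$. So $F(1,M)$ is given by \eqref{eq:cycle}. Since $v_j\le k-d_j$, we have $v_j/(M+1-d_j)\le k/M$. The product is therefore at least
\[
\prod_j\Big(1-\frac{d_j-1}M\Big)^{-1}\cdot\exp\Big(-\frac{\vartheta k}M\sum_j\frac1{d_j}\Big).
\]
Both factors increase with the path. The paths form a distributive lattice, so the two factors are positively correlated under the uniform law, by the FKG inequality \cite{FKG}. With Jensen's inequality and \eqref{eq:inv} we obtain
\[
F(0,M)\,e^{-4\vartheta k^{3/2}/M}\le F(\vartheta,M)\le F(0,M).
\]
The first claim follows, since $\log F(0,N)\ge\log F(1,N)\ge\Phi(k-1)$.

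For the second claim put $M=k/y$. The expectation equals
\[
\bE\prod_j(1-d_j/M)^{-1}=(1-1/M)^{1-2k}F(0,M-1).
\]
Its logarithm is at most $(2k+4k^{3/2})/(M-1)+\log F(1,M-1)$. The first term is at most $6y\sqrt k/(1-y)$. Since $j/(M-1)\le(j+1)/M$ for $j<k$, the second is at most
\[
-\sum_{j=1}^k\log(1-j^2/M^2)\le k\phi(y)-\log(1-y^2)\le k\phi(y)+\frac y{1-y}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound in part 3}

\begin{lem}\label{lem:merge}
We have $W_\rho\ge W_{(n)}$. If $\rho=\rho^{(1)}\cup\rho^{(2)}$, then $W_\rho\ge W_{\rho^{(1)}}W_{\rho^{(2)}}$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:main} by dropping from $Q$ the overlaps between the two groups. For the first, let $\mathsf B$ be a Brownian motion. Consider the following kernel on $(0,\infty)$, a form of the one in \cite{RR}:
\[
\mathsf K(s,t)=\one\{s<t\}\,u^{-1/2}\exp\tfrac12\big\{-s-(\alpha+1/u)(t-s)+\sqrt{2\alpha}\,(\mathsf B_t-\mathsf B_s)\big\}.
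\]
Since $Q=\int f(f-1)$, the mean of $\prod_i\mathsf K(s_i,t_i)\mathsf K(s_{\sigma(i)},t_i)$ is $e^{\alpha Q}\one_{E_\sigma}$ times the density of $\mathbb P$. Hence $W_\rho=\mathrm E\prod_i\mathrm{tr}(\mathsf K\mathsf K^*)^{\rho_i}$. The operator $\mathsf K\mathsf K^*$ is positive, and it has finite trace almost surely because $W_{(1)}=1$. So the product of traces is at least $\mathrm{tr}(\mathsf K\mathsf K^*)^n$.
\end{proof}

Let $j$ attain $\Lambda$. If $j=0$, part 1 gives $\log R_\rho\ge-C\sqrt T$, which suffices. Otherwise put $k=\rho_1+\dots+\rho_j$. Lemma \ref{lem:merge} gives
\[
R_\rho\ge R_{(k)}\,R_{(\rho_{j+1},\rho_{j+2},\dots)}\,\frac{\prod_{i\le j}4u\omega_{\rho_i}}{4u\omega_k}.
\]
The second factor is at least $e^{-C\sqrt T}$, and $4u\omega_k\le C\sqrt T$. By Lemma \ref{lem:sharp}, $\log R_{(k)}\ge\Phi(k)-o(T)$. Indeed, $\Phi(k)-\Phi(k-1)$ is at most $1$ if $n\le N/2$, and at most $1+\log N\le1+\log(8T)$ otherwise.

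We claim that $\rho_j\ge N^2/(4n^2)$ for large $T$. This is trivial if $N\le2n$. If $N>2n$, the maximality of $j$ gives $\log T\le\Phi(k)-\Phi(k-\rho_j)\le2\rho_jn^2/N^2$, which proves the claim. Hence $4u\omega_{\rho_i}\ge c/T$ for $i\le j$. Since $j=o(T)$, we conclude that $\log R_\rho\ge\Phi(k)-j\log T-o(T)$.

\subsection{Proof of the upper bound in part 3}

Fix $0<\delta<1$, and assume first that $N\ge(1+\delta)n$. Fix $0<\eta<1/9$ with $(1+\eta)^2\le1+\delta/2$. In this subsection $C$ and $o(T)$ may depend on $\delta$ and $\eta$, while $C_\delta$ does not depend on $\eta$. We take $T$ large. The idea is that a cycle adds to the exponential rate only if it is long or if it takes part in an event that costs a factor of about $1/T$.

\medskip\noindent\emph{Classification of the cycles.}
Call a cycle \emph{small} if $\rho_i\le nT^{-1-\eta}$, \emph{large} if $\rho_i>nT^{-1+\eta}$, and \emph{medium} otherwise. There are at most $T^{1-\eta}$ large and $T^{1+\eta}$ medium cycles. The small ones satisfy $\sum\beta_i\le T^{-\eta/2}$. Let $f_0$ be the sum of their $f_i$.

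Cut $[0,\infty)$ into cells of length $w=T^\eta/n$. A cell is \emph{crowded} if it contains at least $T^{1-3\eta}$ base points of medium cycles. Let $\mathcal J_1$ be the set of medium cycles based in crowded cells. Let $\mathcal J_2$ be the set of other medium cycles with $V_i>w$. Call the remaining medium cycles \emph{good}. Let $\mathcal I$ consist of $\mathcal J_1$, $\mathcal J_2$ and the large cycles, and put $k=\sum_{i\in\mathcal I}\rho_i$.

The good cycles that cover a given point are based in at most two cells, neither of them crowded. So their lengths $\rho_i$ add up to at most $2nT^{-2\eta}$. The Cauchy--Schwarz inequality, applied pointwise, gives
\begin{equation}\label{eq:split}
\alpha Q-A\le\|f\|^2\le(1+\eta)\sum_{i\in\mathcal I}\frac k{\rho_i}\|f_i\|^2
+C\sum_{i\text{ good}}\frac{nT^{-2\eta}}{\rho_i}\|f_i\|^2+C\|f_0\|^2 .
\end{equation}

\medskip\noindent\emph{The contribution of a fixed pair of sets.}
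Split \eqref{eq:R} according to the value of $(\mathcal J_1,\mathcal J_2)$. Apply \eqref{eq:split}, and then keep only two conditions: $\mathcal J_1$ takes the given value, and $V_i>w$ for $i\in\mathcal J_2$. The first depends only on the medium base points, while $\|f_i\|$ and $V_i$ depend only on the shapes. So the expectation factorizes, and we bound each factor.

\begin{itemize}
\item[(i)] The small cycles contribute at most $C$, by Lemma \ref{lem:small}.

\item[(ii)] For the good cycles use Lemma \ref{lem:sharp} with $y=CnT^{-2\eta}/N$. They satisfy $\sum\sqrt{\rho_i}\le(nT^{1+\eta})^{1/2}$. So they contribute at most $\exp(CT^{1-4\eta}+CT^{1-3\eta/2})=e^{o(T)}$.

\item[(iii)] For $i\in\mathcal I$ use Lemma \ref{lem:sharp} with $y=(1+\eta)^2k/N$, which is bounded away from $1$. The error term of the lemma is at most $C+\eta\rho_in^2/N^2$. So the $i$-th cycle contributes at most $C\exp(\rho_i\phi(y)+\eta\rho_in^2/N^2)$. Note that $k\phi(y)\le\Phi(k)+C_\delta\eta T$.

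\item[(iv)] A medium cycle has $Nw/\sqrt{\rho_i}\ge T^{\eta/2}$. Lemma \ref{lem:one} gives $\bP(V_i>w)\le C\exp(-cT^{\eta/2})$. The value of $y$ in (iii) leaves room for H\"older's inequality with exponent $1+\eta$. So each $i\in\mathcal J_2$ gains an extra factor $T^{-1}$.

\item[(v)] Let $j=|\mathcal J_1|$. The corresponding base points occupy at most $jT^{-1+3\eta}\le\min(\eta j,T^{4\eta})$ cells. A medium base point falls in a given cell with probability at most $\rho_iw\le T^{-1+2\eta}$. Reveal the $j$ points in turn, and sum over the at most $2^j$ possible sets of points that open a new cell. Each other point falls in an occupied cell, which has conditional probability at most $T^{-1+6\eta}$. So the given value of $\mathcal J_1$ has probability at most $2^jT^{-(1-7\eta)j}$.
\end{itemize}

\medskip\noindent\emph{Summation.}
Put $\mathcal J=\mathcal J_1\cup\mathcal J_2$. The bounds above give
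\[
R_\rho\le e^{C_\delta\eta T+o(T)}\sum_{\mathcal J}\big(CT^{-1+7\eta}\big)^{|\mathcal J|}e^{\Phi(k)},
\]
where $\mathcal J$ runs over sets of medium cycles. We have $\Phi(k)\le T$, and also
\[
\Phi(k)\le\Lambda+|\mathcal I|\log T\le\Lambda+|\mathcal J|\log T+o(T).
\]
Averaging these with weights $9\eta$ and $1-9\eta$ gives $\Phi(k)\le\Lambda+(1-9\eta)|\mathcal J|\log T+9\eta T+o(T)$. The remaining sum over $\mathcal J$ is at most $(1+CT^{-2\eta})^{T^{1+\eta}}=e^{o(T)}$. Thus $\log R_\rho\le\Lambda+C_\delta\eta T+o(T)$. Since $\eta$ is arbitrary, the upper bound holds for $N\ge(1+\delta)n$.

\medskip\noindent\emph{The range $n\le N<(1+\delta)n$.}
Put $N'=N+\delta n$. By \eqref{eq:main}, up to a factor independent of $N$,
\[
R_\rho(N)\ \propto\ N^{2n-\ell}\sum\ \prod_{\text{gaps}}\frac1{v+\alpha n_+(N+1-n_+)} .
\]
Number the gaps $0,\dots,2n-1$. On the $j$-th gap we have $n_+\le\min(j,2n-j)$. Comparing term by term, we find
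\[
\log\frac{R_\rho(N)}{R_\rho(N')}\le2\sum_{d=1}^n\log\Big(1+\frac{\delta n}{N+1-d}\Big)\le2n\int_0^1\log\Big(1+\frac\delta x\Big)dx .
\]
Here $n\le4T$, and the integral tends to $0$ with $\delta$. Passing from $N$ to $N'$ decreases $\Phi$ and changes $\log T$ by at most $\log4$. As the maximizing index is $o(T)$, it increases $\Lambda$ by at most $o(T)$. Apply the previous case to $N'$, and let $\delta\to0$. \qed

\section{Examples and open problems}

\subsection{Examples}

\begin{example}
We have $K_2=h_1$, $K_3=h_2+h_1^2$, $K_2'=h_2$ and $K'_3=3h_3+3h_2h_1$. Corollary \ref{cor:coef} gives
\[
\AV^{(\alpha)}_{(2)}(m_{(3)},n)=\AV^{(\alpha)}_{(2)}(m_{(2,1)},n)=3(\alpha-1),\qquad
\AV^{(\alpha)}_{(1^2)}(m_{(2,1)},n)=2(\alpha-1),
\]
in agreement with \cite[Section 9.1]{M}.
\end{example}

\begin{example}
For $\rho=(3)$ the two paths are $(1,2,3,2,1)$ and $(1,2,1,2,1)$. With $\vartheta=1/\alpha$, they give
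\[
R_{(3)}(N)=\frac{N^4}{(N+2\vartheta)(2N-2+\vartheta)(N-1)}\Big(\frac1{N-2}+\frac1{N+\vartheta}\Big)
=\frac{N^4}{(N-1)(N-2)(N+\vartheta)(N+2\vartheta)} .
\]
At $\vartheta=2$ this is the known value $\Wg^{O(N)}=2/\big(N(N-1)(N-2)(N+2)(N+4)\big)$.
\end{example}

\begin{example}
Let $N^{2/3}\ll n\ll N$, and let all parts of $\rho$ be equal to $k\sim\kappa(N/n)^2\log T$, with $\kappa>0$ fixed. Part 3 of Theorem \ref{thm:Wg} gives
\[
\frac{\log R_\rho(N)}T\longrightarrow\max\Big(0,\frac13-\frac1\kappa\Big).
\]
So there is a transition at $\kappa=3$, the same for all three groups.
\end{example}

\subsection{Open questions}

\begin{enumerate}
\item Parts 2 and 3 of Theorem \ref{thm:Wg} are proved only for $r=1$. What is the rate that replaces $\Phi$ for general $u$?
\item We do not treat $N<n$, where the Weingarten function is defined by a truncated sum over Young diagrams. Does it have a similar description?
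\item Formula \eqref{eq:main} shows that $W_\rho(u)$ is nondecreasing and log-convex in $\alpha$. We have not derived from it the coefficientwise inequality $M^\lambda_\mu(n)\ge L^\lambda_\mu(n)$ of \cite{M}. It would be interesting to have a direct link between random intervals and the coverings of \cite{CD}.
\end{enumerate}

\begin{thebibliography}{BDKS}
\bibitem[BCD]{BCD} V. Bonzom, G. Chapuy and M. Do\l\k{e}ga, $b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral, Int. Math. Res. Not. (2023), 12172--12230.
\bibitem[BDKS]{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions, J. \'Ec. polytech. Math. 9 (2022).
\bibitem[CD]{CD} G. Chapuy and M. Do\l\k{e}ga, Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions, Adv. Math. 409 (2022).
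\bibitem[Ch]{Ch} T. Y. Chow, The path-cycle symmetric function of a digraph, Adv. Math. 118 (1996).
\bibitem[C]{C} B. Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability, Int. Math. Res. Not. (2003).
\bibitem[CM]{CM} B. Collins and S. Matsumoto, Weingarten calculus via orthogonality relations: new applications, ALEA 14 (2017).
\bibitem[CoD]{CoD} X. Coulter and N. Do, From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys--Murphy elements, arXiv:2506.04002.
\bibitem[DF]{DF} M. Do\l\k{e}ga and V. F\'eray, Gaussian fluctuations of Young diagrams and structure constants of Jack characters, Duke Math. J. 165 (2016).
\bibitem[F]{F} V. F\'eray, On complete functions in Jucys--Murphy elements, Ann. Comb. 16 (2012).
\bibitem[FKG]{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, Comm. Math. Phys. 22 (1971).
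\bibitem[GS]{GS} V. Gorin and M. Shkolnikov, Stochastic Airy semigroup through tridiagonal matrices, Ann. Probab. 46 (2018).
\bibitem[Kac]{Kac} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, Duke Math. J. 21 (1954).
\bibitem[Kai]{Kai} W. D. Kaigh, An invariance principle for random walk conditioned by a late return to zero, Ann. Probab. 4 (1976).
\bibitem[KS]{KS} F. Knop and S. Sahi, A recursion and a combinatorial formula for Jack polynomials, Invent. Math. 128 (1997).
\bibitem[L]{L} M. Lassalle, Class expansion of some symmetric functions in Jucys--Murphy elements, arXiv:1005.2346.
\bibitem[LV]{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms 30 (2007).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.
\bibitem[MS]{MS} A. Maltsev and N. Simm, Moments at the hard edge and Rayleigh functions, arXiv:2604.18113.
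\bibitem[M1]{M} S. Matsumoto, Jucys--Murphy elements, orthogonal matrix integrals, and Jack measures, Ramanujan J. 26 (2011); arXiv:1001.2345.
\bibitem[M2]{M2} S. Matsumoto, General moments of the inverse real Wishart distribution and orthogonal Weingarten functions, J. Theoret. Probab. 25 (2012).
\bibitem[M3]{M3} S. Matsumoto, Weingarten calculus for matrix ensembles associated with compact symmetric spaces, Random Matrices Theory Appl. 2 (2013).
\bibitem[MN]{MN} S. Matsumoto and J. Novak, Jucys--Murphy elements and unitary matrix integrals, Int. Math. Res. Not. (2013).
\bibitem[Mo]{Mo} A. Matsuo, Integrable connections related to zonal spherical functions, Invent. Math. 110 (1992).
\bibitem[N]{N} R. Nissim, Sharp estimates for large $N$ Weingarten functions, arXiv:2502.15892.
\bibitem[PS]{PS} I. F. Pinelis and A. I. Sakhanenko, Remarks on inequalities for large deviation probabilities, Theory Probab. Appl. 30 (1986).
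\bibitem[RR]{RR} J. A. Ram\'\i rez and B. Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. 288 (2009).
\bibitem[X]{X} J. Xu, Airy limit for the Jack process and topological expansion, arXiv:2609.03532.
\end{thebibliography}

\end{document}
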